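\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\tO}{\tilde O}
\title{Sharp Approximation Thresholds for Network Design in One Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine optimal approximation ratios for the Survivable Network Design problem (SNDP) in one pass over an insertion-only stream of weighted edges. Let $k$ be the largest requirement and $t\ge1$ an integer.
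\begin{itemize}
\item For vertex connectivity we give a $(4t-3+\eps)$-approximation in $\tO(k^{O(k)}n^{1+1/t})$ space, where the previous ratio was $2tk$. Any ratio below $4t+1$ needs $\Omega(n^{1+1/t})$ bits, already for $k=2t+5$. So the space complexity jumps exactly at the ratios $5,9,13,\dots$. An exponential dependence on $k$ is necessary for these ratios, and a polynomial dependence suffices for the ratio $6t-4+\eps$.
\item For edge connectivity, element connectivity, and $k$-vertex-connected spanning subgraphs, the jumps are at $3,5,7,\dots$. We give $(2t-1+\eps)$-approximations for every $k$, and space lower bounds that match in both $n$ and $k$ (for edge connectivity, when $t$ is odd).
\end{itemize}
The algorithms are deterministic. The lower bounds allow randomization. They are unconditional for $t\in\{1,2,3,5\}$ and assume Erd\H{o}s's girth conjecture otherwise.
\end{abstract}

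\section{Introduction}

An algorithm that designs a network from a stream of edges must discard most edges before it knows which ones a cheap solution needs. For shortest paths the cost of this is well understood. A spanner with $\tO(n^{1+1/t})$ edges preserves distances up to a factor $2t-1+\eps$, and graphs of high girth show that one cannot do better \cite{FKMSZ08}. We ask for the corresponding factor when the network must survive failures.

An instance of the Survivable Network Design problem (SNDP) consists of an $n$-vertex graph $G=(V,E)$ with nonnegative edge weights, and requirements $r(ab)\in\{0,\dots,k\}$ on pairs of vertices. We seek a cheapest subgraph that has $r(ab)$ disjoint $a$--$b$ paths for every pair. There are several versions.
\begin{itemize}
\item In \emph{EC-SNDP} the paths must be edge-disjoint. In \emph{VC-SNDP} they must be internally vertex-disjoint.
\item In \emph{ELC-SNDP} (element connectivity) some vertices are \emph{reliable}. Requirements involve only reliable vertices, and the paths may share only reliable vertices.
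\item \emph{$k$-VCSS} is VC-SNDP with all requirements equal to $k$. It includes vertex-connectivity augmentation, since edges may have weight zero.
\end{itemize}

Jin, Kapralov, Mahabadi and Vakilian \cite{JKMV24} gave a one-pass $O(t\log k)$-approximation for EC-SNDP in $\tO(kn^{1+1/t})$ space. Chekuri, Jain, Mahabadi and Vakilian \cite{CJMV25} store a fault-tolerant spanner, which takes at most $\tO(k^{1-1/t}n^{1+1/t})$ space. They obtain the ratio $8t$ for EC-SNDP and ELC-SNDP, and $(16+\eps)t$ for $k$-VCSS when $n$ is large in terms of $k$. For VC-SNDP their ratio is $2tk$, or $4t$ times the integrality gap of the cut relaxation. The known lower bounds have the same form for all versions: a ratio below $2t+1$ needs $\Omega(n^{1+1/t})$ bits, under the girth conjecture. The following are the two questions of \cite{CJMV25}, with the constants made part of the question.

\begin{question}\label{q1}
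What is the best one-pass ratio for vertex-connectivity network design in a given amount of space? Is it worse than for edge connectivity?
\end{question}

\begin{question}\label{q2}
What is the best one-pass ratio for EC-SNDP in $\tO(n^{1+1/t}+kn)$ space?
\end{question}

\subsection{Results and Techniques}

Graphs are simple, weights lie in $\{0,\dots,W\}$, and $1\le t\le\log n$. The notation $\tO$ hides factors $\eps^{-1}\log W\cdot\mathrm{polylog}\,n$. As in \cite{CJMV25}, we restrict space but not time, and solve the stored instance exactly. The requirements are needed only after the stream ends. Lower bounds hold for randomized algorithms that succeed with probability $2/3$, even if all weights are $0$ or $1$.

Let $\gamma_t(n)$ be the largest number of edges in a bipartite graph with at most $n$ vertices and girth at least $2t+2$. Erd\H{o}s's girth conjecture states that $\gamma_t(n)=\Omega(n^{1+1/t})$. It is known for $t\in\{1,2,3,5\}$; see \cite{Wen91}.

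\paragraph{Vertex connectivity:} Our main result answers Question~\ref{q1}.

\begin{theorem}\label{thm:vc}
VC-SNDP has deterministic one-pass algorithms with
\begin{itemize}
\item[(a)] ratio $(1+\eps)(4t-3)$ and space $\tO(k^{O(k)}n^{1+1/t})$;
\item[(b)] ratio $(1+\eps)(6t-4)$ and space $\tO(k^{O(1)}n^{1+1/t})$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:vclb}
Fix $t$. The following hold for one-pass algorithms for VC-SNDP.
\begin{itemize}
\item[(a)] If $k\ge2t+5$, any ratio below $4t+1$ needs $\Omega(\gamma_t(n/2))$ bits.
\item[(b)] If $t\ge2$, there is $C=C(t)$ such that, for $k\ge C\log n$, any ratio below $4t+2$ needs $\Omega(\gamma_t(n/(C\log n)))$ bits.
\end{itemize}
\end{theorem}

Under the girth conjecture, for fixed $k\ge2t+5$, every ratio strictly between $4t-3$ and $4t+1$ therefore has space complexity $\tilde\Theta(n^{1+1/t})$. Moreover, the factor $k^{O(k)}$ in Theorem~\ref{thm:vc}(a) cannot be replaced by $2^{o(k)}$. Otherwise the case $t=3$ would give a ratio below $10$ in $n^{4/3+o(1)}$ space for $k=O(\log n)$. This contradicts the unconditional case $t=2$ of Theorem~\ref{thm:vclb}(b).

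\paragraph{Edge, element, and spanning connectivity:} These problems have the same thresholds as shortest paths.

\begin{theorem}\label{thm:ec}
EC-SNDP, ELC-SNDP and $k$-VCSS have deterministic one-pass algorithms with ratio $(1+\eps)(2t-1)$. For ELC-SNDP and $k$-VCSS the space is $\tO(k^{1-1/t}n^{1+1/t})$. For EC-SNDP it is $\tO(k^{1/2-1/(2t)}n^{1+1/t}+kn)$ if $t$ is odd, and $\tO(k^{1/2}n^{1+1/t}+kn)$ if $t$ is even.
\end{theorem}

\begin{theorem}\label{thm:eclb}
Fix $t$ and $\eps>0$, and let $2\le k\le n/(20t)$. A one-pass algorithm that outputs a $(2t+1-\eps)$-approximate solution needs $\Omega(k^2\gamma_t(n/k))$ bits for ELC-SNDP or $k$-VCSS, and $\Omega(k\,\gamma_t(n/(4\sqrt k)))$ bits for EC-SNDP.
\end{theorem}

Under the girth conjecture these bounds are $\Omega(k^{1-1/t}n^{1+1/t})$ and $\Omega(k^{1/2-1/(2t)}n^{1+1/t})$. We also get an unconditional separation. For $k=7$, EC-SNDP has a $(3+\eps)$-approximation in $\tO(n^{3/2})$ space, while any ratio below $5$ for VC-SNDP needs $\Omega(n^2)$ bits.

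\begin{table}[ht]
\centering
\begin{tabular}{lllll}\toprule
Problem & Ratio in \cite{CJMV25} & Ratio here & Space ($\tO$) & Lower bound for ratios\\\midrule
VC-SNDP & $2tk$ & $4t-3+\eps$ & $k^{O(k)}n^{1+1/t}$ & below $4t+1$\\
 & & $6t-4+\eps$ & $k^{O(1)}n^{1+1/t}$ & \\
$k$-VCSS & $(16+\eps)t$, large $n$ & $2t-1+\eps$ & $k^{1-1/t}n^{1+1/t}$ & below $2t+1$\\
ELC-SNDP & $8t$ & $2t-1+\eps$ & $k^{1-1/t}n^{1+1/t}$ & below $2t+1$\\
EC-SNDP & $8t$ & $2t-1+\eps$ & $k^{\frac12-\frac1{2t}}n^{1+1/t}+kn$ & below $2t+1$\\\bottomrule
\end{tabular}
\caption{Summary of results. The last row is for odd $t$.}
\end{table}

The answer to Question~\ref{q2} follows. That some ratio $O(t)$ is attainable can already be deduced from \cite{CJMV25} by the same calculation.

\begin{corollary}
EC-SNDP has a one-pass $(4t-3+\eps)$-approximation in $\tO(n^{1+1/t}+kn)$ space. Under the girth conjecture, for fixed $t\ge2$, no smaller constant than $4t-3$ works for all $k$.
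\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:ec} with the odd parameter $2t-1$. The first term of its space bound equals $(kn)^\theta(n^{1+1/t})^{1-\theta}$ with $\theta=(t-1)/(2t-1)$. Conversely, apply Theorem~\ref{thm:eclb} with parameter $2t-2$ and $k=\lfloor n^{1/t}\rfloor$. The exponent of $n$ in the lower bound is $1+\frac{4t-3}{t(4t-4)}>1+\frac1t$.
\end{proof}

\begin{remark}
We do not determine the exact VC-SNDP thresholds when $k$ is small compared with $t$, or when $k$ is of order $\log n/\log\log n$ or larger. The exponent of $k$ in Theorem~\ref{thm:vc}(b) is a large absolute constant, which we have not optimized.
\end{remark}

\paragraph{Techniques:}
We repair an optimal solution one discarded edge at a time. Removing a single edge $uv$ violates only cuts that separate $u$ from $v$, and each by one unit. For the problems in Theorem~\ref{thm:ec} these cuts form a lattice, and $2t-1$ stored edges cover them all.

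For VC-SNDP they do not form a lattice. An edge that ends in a vertex cut does not cover that cut. So the next edge of a replacement must start at an earlier vertex, in an order determined by the demand pair. Different pairs may use opposite orders. This forces two sequences of $2t-1$ edges that share at most one edge, which explains the number $4t-3$.

Our main structural result shows that nothing worse can happen. Any sufficiently large set of vertices lying in violated cuts contains three on which \emph{every} violated cut is monotone. To use this along a path, we need a supply of candidate vertices that grows exponentially with the distance from the nearer end. We construct a spanner with this property at only polynomial overhead.

\subsection{Related Work}

\paragraph{Offline network design:}
EC-SNDP and ELC-SNDP have polynomial-time $2$-approximations \cite{Jai01,FJW06}. Chuzhoy and Khanna \cite{CK09} approximate VC-SNDP within $O(k^3\log n)$, and a factor $k^{\Omega(1)}$ is needed under standard assumptions \cite{CCK08}. For recent work on vertex-connectivity augmentation, see \cite{BN26,LMT26}.

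We borrow the random choice of terminals from \cite{CK09}. Covering lattices of cuts, also called ring families, is classical \cite{Fra99}. Chekuri and Jain \cite{CJ22} use the fact that certain violated cuts crossed by a common edge form such a family. Chains of small separators are a standard tool; see \cite{MOR13}.

\paragraph{Streaming and spanners:}
The plan of storing one spanner per weight class is that of \cite{CJMV25}, and Theorem~\ref{thm:ec} is a new analysis of their algorithm. The levels of our spanner are in the spirit of Baswana--Sen clustering \cite{BS07} and its fault-tolerant version \cite{Par22}. Our lower bounds hide a bit in a graph of high girth, as in \cite{FKMSZ08,JKMV24,CJMV25}. Theorem~\ref{thm:eclb} uses the graph blow-ups of \cite{BDPW18}.

\section{Preliminaries}

We treat all versions together. Every vertex is reliable in EC-SNDP, and none is in VC-SNDP. We may assume $k\ge2$. For an edge set $B$, let $\hat B$ be the graph $(V,B)$ with each edge subdivided once. Its \emph{nodes} are the elements of $V\cup B$. We write $N(X)$ for the set of neighbors of $X$ in $\hat B$ outside $X$, and $N[X]=X\cup N(X)$.

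\begin{definition}
A \emph{separation} of $B$ is a map $\phi$ from the nodes of $\hat B$ to $\{-1,0,1\}$ such that values on adjacent nodes differ by at most one and no reliable vertex has value $0$. Its set of \emph{zeros} is $Z(\phi)$, and its \emph{order} is $|\phi|=|Z(\phi)|$. It \emph{separates} vertices $a,b$ if $\phi(a)\phi(b)=-1$. It is \emph{deficient}, with \emph{witness} $(a,b)$, if $\phi(a)=1$, $\phi(b)=-1$ and $|\phi|<r(ab)$. An edge $xy\notin B$ \emph{covers} $\phi$ if $\phi$ separates $x,y$.
\end{definition}

By Menger's theorem, $B$ is feasible if and only if it has no deficient separation. When an edge is added to $B$, a separation extends to the new node. The new node must be a zero exactly when the edge covers the separation.

If $\phi,\psi$ are separations, then so are $-\phi$, the pointwise minimum $\phi\wedge\psi$, and the pointwise maximum $\phi\vee\psi$. Counting at each node gives
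\begin{equation}\label{eq:mod}
|\phi\wedge\psi|+|\phi\vee\psi|=|\phi|+|\psi|.
\end{equation}
A \emph{lattice} is a family of separations closed under $\wedge$ and $\vee$.

For $X\subseteq T\subseteq V$, let $r_T(X)$ be the largest requirement between $X$ and $T\setminus X$, or $0$ if there is no such pair. This function is weakly supermodular \cite{GGPSTW94,Jai01}:
\begin{equation}\label{eq:skew}
r_T(X)+r_T(Y)\le\max\{r_T(X\cap Y)+r_T(X\cup Y),\ r_T(X\setminus Y)+r_T(Y\setminus X)\}.
\end{equation}

\subsection{Fault-Tolerant Spanners in Streaming}

The greedy algorithm for $f$ vertex faults keeps an arriving edge $uv$ if some set of at most $f$ vertices other than $u,v$ meets every $u$--$v$ path of length at most $2t-1$ among the edges kept so far. The version for edge faults uses sets of at most $f$ edges.

\begin{theorem}[\cite{BP19,BDR22}]\label{thm:ft}
For vertex faults, the greedy algorithm keeps $O(f^{1-1/t}n^{1+1/t})$ edges. For edge faults, it keeps $O(t^2f^{1/2-1/(2t)}n^{1+1/t}+tfn)$ edges if $t$ is odd, and $O(t^2f^{1/2}n^{1+1/t}+tfn)$ edges if $t$ is even.
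\end{theorem}

\section{An Exchange Framework for Streaming Network Design}\label{sec:frame}

Say that an edge set $H$ \emph{$\rho$-replaces} an edge $uv\notin H$ if the following holds for all requirements allowed by the problem. Whenever $uv\notin B$ and $B+uv$ is feasible, some $J\subseteq H\setminus B$ with $|J|\le\rho$ makes $B\cup J$ feasible.

\begin{lemma}\label{lem:frame}
Suppose that a one-pass algorithm for unweighted graphs uses space $s\ge n$ and keeps a subgraph that $\rho$-replaces every discarded edge, where $\rho\ge1$. Then the weighted problem has a one-pass $(1+\eps)\rho$-approximation in $\tO(s)$ space.
\end{lemma}
\begin{proof}
Run one copy on the edges of weight zero and one on each weight class $[(1+\eps)^j,(1+\eps)^{j+1})$. Start from an optimal solution. While it contains a discarded edge, replace that edge by at most $\rho$ stored edges of the same class. This preserves feasibility and introduces no discarded edge. Hence the stored edges contain a solution of the required weight. Exhaustive search finds one in space linear in the size of the stored graph.
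\end{proof}

Until the end of Section~\ref{sec:vc}, fix requirements $r$, an edge $uv$, and a set $B\not\ni uv$ such that $B+uv$ is feasible. Extending a separation $\chi$ of $B$ to $B+uv$ shows that
\begin{equation}\label{eq:tight}
\text{if $\chi$ separates $a,b$, then $|\chi|\ge r(ab)-1$, with equality only if $\chi$ separates $u,v$.}
\end{equation}
Let $\D$ be the family of deficient separations with $\phi(u)=1$ and $\phi(v)=-1$. Its members have order less than $k$. By \eqref{eq:tight}, every deficient separation lies in $\D$ up to sign and is deficient by exactly one. So \emph{$B\cup J$ is feasible whenever $J$ covers $\D$}, meaning that each member is covered by some edge of $J$.

\subsection{Lattices of Deficient Separations}

For $T\subseteq V$, let $\D_T$ consist of the members of $\D$ that have a witness inside $T$ and no zero in $T$.

\begin{lemma}\label{lem:lattice}
Every $\D_T$ is a lattice. For any list of members of $\D$, some $\D_T$ contains at least a $1/(3k^2)$ fraction of the list.
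\end{lemma}
\begin{proof}
Let $\phi,\psi\in\D_T$ be positive on the subsets $X,Y$ of $T$. Then $|\phi|+|\psi|=r_T(X)+r_T(Y)-2$. Neither $\phi\wedge(-\psi)$ nor $\phi\vee(-\psi)$ separates $u,v$. By \eqref{eq:mod} and \eqref{eq:tight},
\[|\phi|+|\psi|\ge r_T(X\setminus Y)+r_T(Y\setminus X).\]
So \eqref{eq:skew} gives $r_T(X)+r_T(Y)\le r_T(X\cap Y)+r_T(X\cup Y)$. We also have $|\phi\wedge\psi|\ge r_T(X\cap Y)-1$ and $|\phi\vee\psi|\ge r_T(X\cup Y)-1$. By \eqref{eq:mod} both are equalities, so both separations lie in $\D_T$.

For the second claim, put each vertex in $T$ independently with probability $1/k$. A given member lies in $\D_T$ with probability at least $k^{-2}(1-1/k)^{k-1}\ge1/(3k^2)$.
\end{proof}

Call an edge set $H\not\ni uv$ \emph{robust} if, after deleting any set of fewer than $2tk$ edges and unreliable vertices other than $u,v$, it still has a $u$--$v$ path of length at most $2t-1$.

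\begin{lemma}\label{lem:cover}
If $H$ is robust, every lattice $\F\subseteq\D$ is covered by at most $2t-1$ edges of $H\setminus B$.
\end{lemma}
\begin{proof}
Suppose not. For $J\subseteq H\setminus B$ with $|J|\le2t-1$, let $\phi_J\in\F$ be the meet of all members not covered by $J$. For $0\le i\le2t-1$, put $\phi_i=\bigvee_{|J|\le i}\phi_J$. These separations form an increasing sequence in $\F$.

If $\phi_i(x)=1$ and $xy\in H\setminus B$, then $\phi_{i+1}(y)\ge0$. Indeed, $\phi_J(x)=1$ for some $|J|\le i$, and then $\phi_{J+xy}(y)\ge0$.

The $\phi_i$ have fewer than $2tk$ zeros in total. So $H$ has a path $u=w_0,\dots,w_\ell=v$ with $\ell\le2t-1$ whose vertices and edges avoid all these zeros. We show by induction that $\phi_i(w_i)=1$, which is true for $i=0$. If $w_iw_{i+1}\in B$, then $\phi_{i+1}(w_{i+1})\ge\phi_i(w_{i+1})=1$. Otherwise $\phi_{i+1}(w_{i+1})$ is nonnegative and nonzero. Thus $\phi_\ell(v)=1$, a contradiction.
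\end{proof}

\subsection{EC-SNDP, ELC-SNDP and $k$-VCSS}

\begin{proof}[Proof of Theorem~\ref{thm:ec}]
For EC-SNDP and ELC-SNDP we have $\D=\D_T$, where $T$ is the set of reliable vertices. For $k$-VCSS we have $\D=\D_{\{u,v\}}$. In each case $\D$ is a lattice.

Run the greedy algorithm with $f=2tk$, using edge faults for EC-SNDP and vertex faults otherwise. Its output is robust for each discarded edge $uv$. In the second case, this is because a deleted edge can be avoided by deleting one of its ends outside $\{u,v\}$. Now apply Lemmas~\ref{lem:cover} and~\ref{lem:frame} and Theorem~\ref{thm:ft}.
\end{proof}

\section{Vertex Connectivity Network Design}\label{sec:vc}

In this section we prove Theorem~\ref{thm:vc}. No vertex is reliable. The following property takes the place of being a lattice.

\begin{definition}
A separation $\phi$ \emph{bends} at a triple $(x,y,z)$ of nodes if
\[\phi(x),\phi(z)\le0\le\phi(y)\qquad\text{or}\qquad\phi(y)\le0\le\phi(x),\phi(z).\]
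Let $\F\subseteq\D$. A triple is \emph{straight} if no member of $\F$ bends at it. A node is \emph{exposed} if it is a zero of some member of $\F$. For $K\ge3$, the family $\F$ is \emph{$K$-tame} if any $K$ distinct exposed nodes contain a straight triple of distinct nodes.
\end{definition}

We first describe the algorithm and show that $4t-3$ stored edges cover any tame family. Then we prove the two structural results.

\subsection{The Streaming Algorithm}

A random walk $w_0,\dots,w_i$ with fixed $w_0$ is \emph{$\Lambda$-spread} if $\Pr[w_h=y]\le\Lambda^{-h}$ for all $h$ and $y$. Here a random walk means an arbitrary distribution on walks.

\begin{lemma}\label{lem:spanner}
For every integer $\Lambda\ge2$, a deterministic one-pass algorithm using $O(t^3\Lambda^3n^{1+1/t})$ words keeps a subgraph $H$ with the following property. The ends of each discarded edge can be named $u,v$ so that, for some $1\le j\le t-1$, there are two jointly distributed $\Lambda$-spread walks in $H$ that always end at the same vertex. One starts at $u$ and has length $j$. The other starts at $v$ and has length $j+1$.
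\end{lemma}
\begin{proof}
Put
\[\Delta=\max\{\lfloor n^{1/t}\rfloor+1,\ 4t\Lambda^2\},\qquad d=2(t\Lambda+1)\Delta,\qquad m_i=2(d/2)^i.\]
If $d\ge n$, store the whole graph. Otherwise each vertex $v$ has a \emph{level}, initially $0$. For each $i$ up to its level, it has a list $\cP_i(v)$ of $m_i$ walks in $H$ of length $i$ from $v$, with repetitions allowed. We maintain the invariant
\begin{equation}\label{eq:inv}
\text{at most $m_i\Delta^{-h}$ walks of $\cP_i(v)$ have any given vertex in position $h$, for $0\le h\le i$.}
\end{equation}
The list $\cP_0(v)$ has two copies of the trivial walk. A vertex $v$ of level $i$ also has a \emph{pool}, initially empty, of walks of length $i$ that start at its neighbors. A pair $(y,h)$ is \emph{busy} for $v$ if at least $t\Lambda m_i\Delta^{-h}$ pool walks have $y$ in position $h$.

When an edge arrives, name its ends $u,v$ so that the level $i$ of $v$ is at most that of $u$.
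\begin{enumerate}
\item If at least half the walks of $\cP_i(u)$ contain no pair busy for $v$, store $uv$ and add the first $m_i/2$ such walks to the pool of $v$. Otherwise discard $uv$.
\item If the pool has now received $d$ batches, prepend $v$ to its walks to form $\cP_{i+1}(v)$. Then raise the level of $v$ and empty its pool.
\end{enumerate}

\emph{Space.} A pair $(y,h)$ occurs in at most $(t\Lambda+1)m_i\Delta^{-h}=m_{i+1}\Delta^{-h-1}$ pool walks, so \eqref{eq:inv} is maintained. No vertex reaches level $t$, because \eqref{eq:inv} with $h=i=t$ would give $\Delta^t\le n$. So at most $ntd$ edges are stored.

The lists need not be stored. With each edge we record its arrival rank and the vertex and level for which it was stored. To enumerate a pool of level $i$, or the list $\cP_{i+1}(v)$, replay the corresponding edges in order. Enumerate each $\cP_i(u)$ recursively, and keep counters for the pairs $(y,h)$. Each of the at most $t$ recursion levels uses $O(nt)$ counters of $O(t)$ words.

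\emph{Discarded edges.} Suppose $uv$ is discarded. The graph is simple, so no pool walk starts at $u$, and $(u,0)$ is not busy. Hence, for some $1\le j\le i$, at least $m_i/(2t)$ walks of $\cP_i(u)$ are busy in position $j$. Choose one uniformly and keep its first $j$ edges. A given vertex is in position $h\ge1$ with probability at most $2t\Delta^{-h}\le\Lambda^{-h}$.

Given its last vertex $y$, choose uniformly a pool walk with $y$ in position $j$. Keep the first $j$ edges and prepend $v$. Each entry of the pool is chosen with probability at most
\[\frac{2t\Delta^{-j}}{t\Lambda m_i\Delta^{-j}}=\frac{2}{\Lambda m_i}.\]
A vertex starts at most $m_i/2$ pool walks, so it is in position $1$ of the new walk with probability at most $1/\Lambda$. For $h\ge1$, it is in position $h+1$ with probability at most $2(t\Lambda+1)\Delta^{-h}/\Lambda\le4t\Delta^{-h}\le\Lambda^{-h-1}$.
\end{proof}

\subsection{Bounding the Approximation Ratio}

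\begin{lemma}\label{lem:force}
Let $H$ and the discarded edge $uv$ be as in Lemma~\ref{lem:spanner}. If $\F\subseteq\D$ is $K$-tame and $\Lambda\ge32K^6$, then $\F$ is covered by at most $4t-3$ edges of $H\setminus B$.
\end{lemma}
\begin{proof}
A set $J\subseteq H\setminus B$ \emph{forces} a statement if the statement holds for every $\phi\in\F$ that $J$ does not cover. Let $u=w_0,\dots,w_i$ be a $\Lambda$-spread walk in $H$, with $i\ge1$. Call an outcome \emph{good} if some set of at most $2i-1$ edges forces $\phi(w_i)\ge0$, and some set of at most $2i$ edges forces $\phi(w_i)=1$. We claim that an outcome is good with probability greater than $1/2$.

The claim implies the lemma. It holds symmetrically for walks from $v$, with signs reversed. So the two walks of Lemma~\ref{lem:spanner} are both good in some outcome. If $y$ is their common end, then at most $2j$ edges force $\phi(y)=1$, and at most $2j+1$ edges force $\phi(y)\le0$. The union covers $\F$ and has at most $4j+1\le4t-3$ edges.

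To prove the claim, we find a good outcome in an arbitrary event $\cE$ of probability at least $1/2$. We shrink $\cE$ in $i$ rounds. We maintain a common edge set $J$ and an edge set $J_P$ for each outcome $P\in\cE$, all initially empty. After round $h$, we will have $\Pr[\cE]\ge\frac12(32K^6)^{-h}$ and, for every $P\in\cE$,
\[J\cup J_P\text{ forces }\phi(w_h)=1,\qquad |J|+2|J_P|\le2h.\]

\emph{Sharpening.} Suppose each $P\in\cE$ has a node $y_P$ such that $J\cup J_P$ forces $\phi(y_P)\ge0$. Suppose also that $\Pr[y_P=y\mid\cE]\le1/(2K^2)$ for all $y$. We show how to force $\phi(y_P)=1$ instead. This reduces $\Pr[\cE]$ by a factor of at most $4K^3$ and does not increase $\max_P(|J|+2|J_P|)$.

If $y_P$ is unexposed on at least half of $\cE$, restrict to that part. Otherwise condition on $y_P$ being exposed. Each value now has probability at most $1/K^2$, so $K$ independent samples are distinct with probability at least $1/2$. By tameness, three independent samples form a straight triple with probability at least $1/(2K^3)$. Fix $P_1,P_2$ such that $(y_{P_1},y_P,y_{P_2})$ is straight with at least this probability over $P$, and restrict to those $P$. Replace $J$ by $J\cup J_{P_1}\cup J_{P_2}$, and empty every $J_P$. The new $J$ forces $\phi(y_{P_1}),\phi(y_{P_2})\ge0$. By straightness it forces $\phi(y_P)=1$.

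\emph{Round $h$.} Let $e=w_{h-1}w_h$. Losing a factor of at most two, restrict $\cE$ so that either $e\notin B$ always or $e\in B$ always.
\begin{itemize}
\item If $e\notin B$, add $e$ to $J_P$. This forces $\phi(w_h)\ge0$. Sharpen with $y_P=w_h$.
\item If $e\in B$, then $\phi(e)\ge0$ is already forced. Sharpen with $y_P=e$. Now $\phi(w_h)\ge0$ is forced, and we sharpen with $y_P=w_h$.
\end{itemize}
The round loses a factor of at most $2(4K^3)^2=32K^6$. Before each sharpening, $\Pr[\cE]\ge2K^3(32K^6)^{-h}$, while each value of $e$ or $w_h$ has probability at most $2\Lambda^{-h}$. So the hypothesis of sharpening holds.

Just before the last sharpening in round $i$, the set $J\cup J_P$ has at most $2i-1$ edges and forces $\phi(w_i)\ge0$. Thus every surviving outcome is good.
\end{proof}

\subsection{The Structure of Deficient Separations}

\begin{lemma}\label{lem:tame}
The family $\D$ is $K$-tame for some $K=k^{O(k)}$ depending only on $k$.
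\end{lemma}
\begin{proof}
For $\psi\in\D$, let $U_\psi$ and $U'_\psi$ be the components of $\hat B-Z(\psi)$ containing $u$ and $v$. We use the following fact.
\begin{equation}\label{eq:min}
\text{If a node set $M$ avoids $u,v$ and meets $Z(\psi)$, then $N(M)$ meets both $U_\psi$ and $U'_\psi$.}
\end{equation}
To prove it, let $(a,b)$ be a witness, and take $|\psi|+1$ internally disjoint $a$--$b$ paths in $B+uv$. Each uses a zero or the edge $uv$, so each uses exactly one of these. The path through $uv$ shows that $a\in U_\psi$ and $b\in U'_\psi$. The other paths show that every zero has a neighbor in both components. Walking from a zero in $M$ to $u$, and to $v$, gives \eqref{eq:min}.

Put $g=8k^4(4k+3)$ and $K=3k^3(g^{2k}+2)$. Consider any $K$ exposed nodes.

\paragraph{Step 1: a chain.}
By Lemma~\ref{lem:lattice}, at least $K/(3k^2)$ of these nodes are zeros of members of one lattice $\D_T$. For each such node $x$, let $\phi_x$ be the least member of $\D_T$ that is nonnegative at $x$. Then $\phi_x(x)=0$, and $\phi_y(x)\ge0$ implies $\phi_x\le\phi_y$. It follows that the relation $x\prec y$ defined by $\phi_y(x)=1$ is a strict partial order.

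If $Y$ is an antichain, then $\bigvee_{y\in Y}\phi_y$ vanishes on $Y$, so $|Y|<k$. Dilworth's theorem gives a chain $x_0\prec\dots\prec x_{g^{2k}+1}$. Write $\phi_i=\phi_{x_i}$ and $Z_i=Z(\phi_i)$. The $\phi_i$ increase, and $\phi_j(x_i)$ is the sign of $j-i$.

\paragraph{Step 2: a stable scale.}
For $p<q$, let $A(p,q)=\{w:\phi_p(w)=-1,\ \phi_q(w)=1\}$. This set avoids $u,v$, contains $x_i$ for $p<i<q$, and grows with the interval. Also $N(A(p,q))\subseteq Z_p\cup Z_q$.

For $0\le h\le2k$, divide $\{1,\dots,g^{2k}\}$ into \emph{$h$-blocks} of $g^h$ consecutive indices. For a block $I=\{p+1,\dots,q-1\}$, write $A(I)=A(p,q)$. Distinct nonadjacent $h$-blocks have disjoint sets $A(I)$. For $i\in I$, let $C_i(I)$ be the component of $\hat B[A(I)]$ containing $x_i$.

As $I$ runs through the nested blocks containing $i$, the sets $Z_i\cap C_i(I)$ and $Z_i\cap N[C_i(I)]$ grow. Their total size stays below $2k$. So for some $h<2k$, neither set changes from the $h$-block to the $(h+1)$-block. Call $i$ \emph{stable at $h$} in this case.

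By averaging, there are an $h$ and an $(h+1)$-block $I$ in which at least a $1/(2k)$ fraction of the indices are stable at $h$. We can therefore choose $g/(4k)$ such indices in distinct, pairwise nonadjacent $h$-blocks of $I$.

At most $2k^3$ components of $\hat B[A(I)]$ contain an exposed node. Indeed, suppose a component contains a zero of $\psi\in\D$. By \eqref{eq:min}, it has two neighbors with values $1$ and $-1$ under $\psi$. Every component adjacent to both of them contains a zero of $\psi$, so fewer than $k$ components are. There are fewer than $2k^2$ pairs in $N(A(I))$, which gives the bound.

Hence $4k+3$ of the chosen nodes $x_i$ lie in one component $C$. From now on we consider only their indices. Let $C_i$ be the component associated with $i$ and its $h$-block. The $C_i$ are disjoint connected subsets of $C$, and stability gives
\begin{equation}\label{eq:stable}
Z_i\cap C\subseteq C_i,\qquad Z_i\cap N[C]\subseteq N[C_i].
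\end{equation}

\paragraph{Step 3: a straight triple.}
Let $x,y,z$ be the nodes of ranks $k+1$, $2k+2$ and $3k+3$ among the remaining $x_i$. Fix $\psi\in\D$. Call $i$ \emph{clean} if $C_i$ contains no zero of $\psi$. Fewer than $k$ indices are not clean. For clean $p<q$, put $M(p,q)=C\cap A(p,q)$. Since $C$ is a component of $\hat B[A(I)]$ and $A(p,q)\subseteq A(I)$,
\[N(M(p,q))\subseteq(Z_p\cup Z_q)\cap N[C].\]
Together with \eqref{eq:stable}, this has two consequences.
\begin{itemize}
\item[(i)] If $M(p,q)$ contains a zero of $\psi$, then one of $C_p,C_q$ lies in $U_\psi$ and the other in $U'_\psi$. Indeed, by \eqref{eq:min}, each of $U_\psi,U'_\psi$ meets $N[C_p]\cup N[C_q]$. So each contains $C_p$ or $C_q$.
\item[(ii)] Otherwise $\psi$ is a nonzero constant on $C_p\cup M(p,q)\cup C_q$, because this set is connected. To see this, note that a path in $C$ can leave $M(p,q)$ only into $C_p\cup C_q$. Also, take a path in $C$ from $x_p$ to $x_q$. Its last node with $\phi_p\ge0$ lies in $Z_p\cap C\subseteq C_p$ and has $\phi_q=1$. The next node with $\phi_q\le0$ lies in $Z_q\cap C\subseteq C_q$. All nodes between these two lie in $M(p,q)$.
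\end{itemize}
There are no clean $p<q<s$ for which both $M(p,q)$ and $M(q,s)$ contain zeros of $\psi$. Otherwise (i) would apply to all three pairs, giving $C_p,C_q,C_s$ pairwise opposite signs.

Choose clean indices $p_0<p_1<p_2<p_3$ that interlace those of $x,y,z$. The sets $M(p_0,p_1)$, $M(p_1,p_2)$, $M(p_2,p_3)$ contain $x,y,z$ respectively, and at most one of them contains a zero of $\psi$. If the middle one does, then (i) and (ii) give $\psi(x)=-\psi(z)\ne0$. If it does not, then (ii) shows that $\psi(y)$ is nonzero and equals $\psi(x)$ or $\psi(z)$. In neither case does $\psi$ bend at $(x,y,z)$.
\end{proof}

Theorem~\ref{thm:vc}(a) follows from Lemmas~\ref{lem:frame}, \ref{lem:spanner}, \ref{lem:force} and~\ref{lem:tame}, with $\F=\D$ and $\Lambda=32K^6$.

\subsection{Polynomial Dependence on the Connectivity}

For $S\subseteq V$, let $\D^S$ consist of the members of $\D$ that have a witness meeting $S$. We show that a single lattice accounts for everything outside $\D^S$, for some small $S$. We then show that $\D^S$ is tame with a polynomial parameter.

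\begin{lemma}\label{lem:trace}
For every nonempty $Y\subseteq V$ there are $S,T\subseteq V$ with $|S|=O(k|Y|^6)$ such that each member of $\D\setminus\D^S$ agrees on $Y$ with a member of $\D_T$.
\end{lemma}
\begin{proof}
A \emph{type} specifies two vertices of $Y$, possibly equal, and a value for each. There are $s=9|Y|^2$ types. Call a type \emph{heavy} if there are $ks^2$ vertex-disjoint pairs, each a witness of some member of $\D$ with that type. For every other type, add to $S$ the vertices of a maximal such family of pairs. Then $|S|\le2ks^3$, and members of $\D\setminus\D^S$ have only heavy types.

For each heavy type, independently choose one of its $ks^2$ pairs at random, together with the corresponding separation. The pair chosen for one type meets the zeros chosen for another with probability less than $1/s^2$. So some choice has no such intersection. Let $T$ be the union of its pairs. All chosen separations lie in $\D_T$.

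Given $\psi\in\D\setminus\D^S$ and $x,y\in Y$, let $\psi_{xy}$ be the separation chosen for the type that $\psi$ has at $x,y$. On $Y$, the meet $\bigwedge_{x}\psi_{xy}$ is at most $\psi$, with equality at $y$. So $\bigvee_y\bigwedge_x\psi_{xy}\in\D_T$ agrees with $\psi$ on $Y$. (This last step is the standard two-point interpolation in lattices.)
\end{proof}

For a pair with $r(ab)=\kappa+1\ge1$, let $\M(a,b)$ be the family of separations of order $\kappa$ with value $1$ at $a$ and $-1$ at $b$. By \eqref{eq:mod} and \eqref{eq:tight} it is a lattice. By \eqref{eq:tight} and Menger's theorem, $\hat B$ has $\kappa$ internally disjoint $a$--$b$ paths. Each member of $\M(a,b)$ has all its zeros on these paths, and reads $1,\dots,1,0,-1,\dots,-1$ along each of them.

\begin{lemma}\label{lem:common}
Let $S\ne\emptyset$ and $\eta=6k^3|S|$. For any list of members of $\D^S$, some $\M(a,b)$ contains at least a $1/\eta$ fraction of the list.
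\end{lemma}
\begin{proof}
Fix a witness meeting $S$ for each entry. At least a $1/(2k|S|)$ fraction of the entries have the same order $\kappa$, a common witness vertex $s\in S$, and the same sign at $s$. Set to zero all requirements except those of their witnesses. The set $B+uv$ remains feasible. By Lemma~\ref{lem:lattice}, a $1/(3k^2)$ fraction of these entries lie in one lattice of separations deficient for the new requirements.

If the sign at $s$ is positive, their join has a witness $(s,b)$ with $r(sb)=\kappa+1$. All of them are then negative at $b$, so they lie in $\M(s,b)$. If the sign is negative, use the meet.
\end{proof}

\begin{lemma}\label{lem:poly}
For $S\ne\emptyset$, the family $\D^S$ is $O(k^{10}|S|^2)$-tame.
\end{lemma}
\begin{proof}
Let $X$ be a nonempty set of exposed nodes with no straight triple. By Lemma~\ref{lem:common}, a $1/\eta$ fraction of them are zeros of members of one $\M(a,b)$. Hence $m\ge|X|/(k\eta)$ of these nodes, $x_1,\dots,x_m$, lie in this order on one of its paths $Q$. Choose $\phi_i\in\M(a,b)$ with $\phi_i(x_i)=0$. Replacing $\phi_i$ by $\phi_1\vee\dots\vee\phi_i$, we may assume that the $\phi_i$ increase.

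For each $i=3,8,13,\dots$ with $i\le m-2$, choose $\psi_i\in\D^S$ that bends at $(x_{i-1},x_i,x_{i+1})$. Let $Q_i$ be the subpath of $Q$ from $x_{i-1}$ to $x_{i+1}$. Keep a $1/\eta$ fraction of these indices so that all $\psi_i$ lie in one $\M(c,d)$. Each $\psi_i$ has zeros on fewer than $k$ of the disjoint paths $Q_j$. By Tur\'an's theorem we can keep a further $1/(2k)$ fraction, a set $I$, such that $\psi_j$ is a nonzero constant on $Q_i$ whenever $i,j\in I$ are distinct.

Sort the values $\psi_i(w)$, $i\in I$, at every node $w$. The resulting order statistics are joins of meets of the $\psi_i$, so they form a chain in $\M(c,d)$. For each $i\in I$, one of them agrees with $\psi_i$ on $Q_i$; call it $\chi_i$. By the Erd\H{o}s--Szekeres theorem, the $\chi_i$ are weakly monotone along a subsequence of length at least $\sqrt{|I|}$. If they decrease, negate them and exchange $c,d$; this preserves bending.

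Let $\phi\le\phi'$ be members of $\M(a,b)$, let $\chi$ be any separation, and put $\theta=\phi\vee(\chi\wedge\phi')$. Then $\theta$ separates $a,b$. By \eqref{eq:mod} and \eqref{eq:tight},
\begin{equation}\label{eq:pot}
|\chi\wedge\phi'|-|\chi\wedge\phi|=|\theta|-|\phi|\ge0,
\end{equation}
with equality only if $\theta\in\M(a,b)$. The same holds for $\M(c,d)$.

Take $\phi=\phi_{i-2}$, $\phi'=\phi_{i+2}$ and $\chi=\chi_i$. Then $\theta$ agrees with $\chi_i$ at $x_{i-1},x_i,x_{i+1}$, so it bends there and is not in $\M(a,b)$. Thus, for consecutive indices $i<j$ of the subsequence, \eqref{eq:pot} gives
\[|\phi_{i-2}\wedge\chi_i|<|\phi_{i+2}\wedge\chi_i|\le|\phi_{j-2}\wedge\chi_i|\le|\phi_{j-2}\wedge\chi_j|.\]
All these numbers are nonnegative integers below $2k$. So $|I|\le4k^2$, which gives $m=O(k^3\eta)$ and $|X|=O(k^4\eta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}(b)]
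Use Lemma~\ref{lem:spanner} with $\Lambda>16t^2k$, and let $uv$ be discarded. A vertex other than $u,v$ lies on one of the two walks with probability at most $4/\Lambda$. So $H$ has a $u$--$v$ path of length at most $2t-1$ avoiding any $4t^2k$ other vertices. Greedily choose $2tk$ internally disjoint such paths. Their union $H'$ is robust, and its vertex set $Y$ has size at most $4t^2k$.

Take $S,T$ from Lemma~\ref{lem:trace}. By Lemma~\ref{lem:cover}, at most $2t-1$ edges of $H'\setminus B$ cover $\D_T$. Their ends lie in $Y$, so they also cover $\D\setminus\D^S$. By Lemma~\ref{lem:poly}, $\D^S$ is $K$-tame for some $K=(kt)^{O(1)}$ that does not depend on $\Lambda$. If we choose $\Lambda=(kt)^{O(1)}$ large enough, Lemma~\ref{lem:force} covers $\D^S$ with at most $4t-3$ more edges. So $H$ $(6t-4)$-replaces $uv$, and Lemma~\ref{lem:frame} applies.
\end{proof}

\section{Lower Bounds for Streaming Network Design}

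In the INDEX problem, Alice has a subset of a known $N$-element set and sends one message to Bob. He must decide whether it contains a given element. This requires $\Omega(N)$ bits, even with randomization \cite{MNSW98}. In our reductions Alice streams unit-weight edges and sends the memory contents, and Bob streams further edges. An edge of weight zero is \emph{free}. Throughout, $G_0$ is a bipartite graph with $m$ vertices, $\gamma_t(m)$ edges, and girth at least $2t+2$.

\subsection{The Threshold for Vertex Connectivity}

Alice holds a subset of $E(G_0)$, and Bob holds $uv\in E(G_0)$. Bob divides the vertices into layers, using distances in $G_0-uv$. There $u$ and $v$ are at distance at least $2t+1$. For $i<t$, let $V_i$ and $V_{2t+1-i}$ be the vertices at distance $i$ from $u$ and from $v$, respectively. Put each remaining vertex in $V_t$ or $V_{t+1}$ so that the even layers form the color class of $u$. Every edge of $G_0-uv$ joins consecutive layers. Add isolated vertices so that the \emph{inner} layers $V_1,\dots,V_{2t}$ are nonempty.

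By the girth condition, a vertex of $V_i$ with $1\le i\le t$ has at most one neighbor in $V_{i-1}$. Call this neighbor its parent; if there is none, choose any parent in $V_{i-1}$. Order these \emph{left} layers so that children of earlier parents come first. Order the \emph{right} layers $V_{t+1},\dots,V_{2t}$ in the same way, with parents toward $v$.

A \emph{pattern} keeps or reverses all the left orders, and independently keeps or reverses all the right orders. Fix three of the four patterns. One of these patterns, together with vertices $z_i\in V_i$ for $1\le i\le2t$, defines a \emph{pattern cut}. It has value $0$ on each $z_i$, value $1$ on $u$ and on the vertices before $z_i$ in $V_i$, and value $-1$ elsewhere.

\begin{lemma}\label{lem:stairs}
Suppose $J\subseteq E(G_0)-uv$ covers every pattern cut. Let $J_i$ be its edges between $V_{i-1}$ and $V_i$. Then every $J_i$ is nonempty. At most one of $J_1,\dots,J_{t+1}$, and at most one of $J_{t+1},\dots,J_{2t+1}$, is a singleton. Moreover, $|J|\ge4t+1$.
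\end{lemma}
\begin{proof}
Fix a pattern. A \emph{staircase} is a sequence of oriented edges $(x_1,y_1),(x_2,y_2),\dots$ of $J$ with $x_1=u$, in which $x_{h+1}$ lies strictly before $y_h$ in the same layer.

Some staircase ends at $v$. Otherwise let $z_i$ be the last vertex of $V_i$ at which a staircase ends, or the first vertex if there is none. In the resulting pattern cut, every $J$-neighbor of a positive vertex ends a staircase, and so is nonnegative. Then $J$ does not cover this cut.

Fix a shortest staircase to $v$. It meets every $J_i$. It also repeats no edge. For two uses in the same direction, we could delete the second use and everything between them. For two uses in opposite directions, we could delete both and everything between them.

Suppose $J_i=\{e\}$ with $i\le t$, and let $y$ be the end of $e$ in $V_i$. After using $e$, the staircase stays in layers of index at least $i$. From then up to and including its first edge of $J_{t+1}$, every tail has its ancestor in $V_i$ strictly before $y$. This is true for the first tail. Afterwards, edges among the left layers preserve that ancestor, and moving earlier within a layer cannot make it later.

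Hence two patterns that differ on the left use different first edges of $J_j$, for each $i<j\le t+1$. Symmetrically, if $J_i$ is a singleton with $i\ge t+2$, two patterns that differ on the right use different last edges of $J_j$, for each $t+1\le j<i$. This proves the claim about singletons.

If there is at most one singleton, then $|J|\ge2(2t+1)-1$. If there are two, they lie on opposite sides of $J_{t+1}$, and it suffices to show that $|J_{t+1}|\ge3$. Each staircase uses an odd number of edges of $J_{t+1}$. If one uses at least three, we are done. Otherwise each uses exactly one, and the three patterns use different ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vclb}(a)]
Bob adds the following free edges.
\begin{itemize}
\item He adds a path through each inner layer, in its order.
\item For each pattern $\sigma$, he joins a new terminal $a_\sigma$ to $u$ and to the $\sigma$-first vertex of each inner layer. He joins a new terminal $b_\sigma$ to $v$ and to the $\sigma$-last vertex of each inner layer.
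\item He joins every two terminals that belong to different patterns.
\end{itemize}
He also adds a \emph{fallback} $u$--$v$ path of $4t+1$ unit edges through new vertices. The only requirements are $r(a_\sigma b_\sigma)=2t+5$.

The free edges together with $uv$, or with the fallback path, are feasible. There are $2t$ paths along the layers, four through the other terminals, and one through $u$ and $v$. So if Alice has $uv$, the optimum is at most $1$.

Suppose she does not, and consider a solution of weight at most $4t$. It misses an edge of the fallback path, so the rest of that path can be removed. Each pattern cut extends to a deficient separation of the free graph, of order $2t+4$, by making the four other terminals zeros. So the unit edges of the solution cover every pattern cut, contradicting Lemma~\ref{lem:stairs}.

Thus any ratio below $4t+1$ solves INDEX. The instance has $m+O(t)$ vertices, so we may take $m=\lfloor n/2\rfloor$.
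\end{proof}

\subsection{Logarithmic Requirements}

\begin{proof}[Proof of Theorem~\ref{thm:vclb}(b)]
Before ordering the inner layers, pad each with isolated vertices to size $2^h$, where $h=\lceil\log_2m\rceil$. Form an ordered tree whose root has $2t$ children. The $i$th child is the root of a complete binary tree whose leaves are the vertices of $V_i$, in order. A pattern at an internal tree node assigns a direction, forward or backward, to each child. At the root we use the three patterns above. At binary nodes we use all four.

\emph{The free graph.} A \emph{hub} is a clique of $k_0$ new vertices, where $k_0=O(th)$ is the largest requirement defined below. Joining a vertex to a hub means joining it to all vertices of the hub. A \emph{link of width $c$} between two hubs consists of $c$ vertices joined to both. Each tree node $\nu$ has a gadget $\Gamma_\nu$, with a left hub $L_\nu$, a right hub $L'_\nu$, and a width $c_\nu$.

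For a leaf $x$, the gadget is a link of width $c_x=8h$ between its hubs, and $x$ is one of the link vertices. Now let $\nu$ have $q$ children, each of width $c$. Connect $L_\nu$, the child gadgets in order, and $L'_\nu$ in series, using $q+1$ links of width $c$. For each pattern at $\nu$, add two terminals $a,b$ and two \emph{helper} vertices as follows.
\begin{itemize}
\item Join $a$ to $L_\nu$, to the left hub of each forward child, and to the right hub of each backward child. Join $b$ to $L'_\nu$ and to the other hub of each child.
\item Join one helper to $a$ and $L'_\nu$, and the other to $b$ and $L_\nu$.
\end{itemize}
Each terminal and its helper form a \emph{bypass} between $L_\nu$ and $L'_\nu$. Put $c_\nu=c+\tau$, where $\tau\le8$ is the number of terminals of $\nu$. Finally, join $u$ and $v$ to the left and right hubs of the root.

The following two facts hold by induction on $\nu$.
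\begin{itemize}
\item[(A)] For each leaf $x$ below $\nu$, the gadget $\Gamma_\nu$ has a separation of order $c_\nu$ that vanishes at $x$, is positive on $L_\nu$ and earlier leaves, and is negative on $L'_\nu$ and later leaves. Its zeros are the link of $x$ and the terminals of the tree nodes from $x$ up to $\nu$.
\item[(B)] A vertex set that contains no whole hub and separates $L_\nu$ from $L'_\nu$ in $\Gamma_\nu$ has at least $c_\nu$ non-hub vertices. Indeed, it must cut every bypass, and also a child or a link.
\end{itemize}

\emph{The requirements.} Consider the terminals $a,b$ of a pattern at $\nu$. Each hub of $\nu$ or of a child is joined to exactly one of them. Let $\lambda$ count the links of $\nu$ between a hub joined to $a$ and a hub joined to $b$. Let $o<8h$ count the terminals of proper ancestors of $\nu$. Set
\[r(ab)=\kappa+1,\qquad\kappa=(q+\lambda)c+\tau+o.\]

Choose any leaf below each child. These choices give a deficient separation of order $\kappa$. In each child use (A), negated if the child is backward. The other zeros are the $\lambda$ links, the helpers of $a$ and $b$, the other terminals of $\nu$, and the terminals of proper ancestors. All remaining vertices outside $\Gamma_\nu$ are positive if they lie to its left and negative if they lie to its right.

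Adding $uv$, or a new $u$--$v$ path, satisfies the requirement. Suppose that at most $\kappa$ vertices separate the nonadjacent terminals $a,b$. They contain no whole hub. They include $c$ vertices in each child gadget, by (B), all of the $\lambda$ links, and a vertex in each bypass of $\nu$. So at most $o$ of them lie outside $\Gamma_\nu$. This is too few to cut a link. Hence all hubs to the left of $\Gamma_\nu$ stay connected to $a$, and all hubs to its right stay connected to $b$. The two sides are joined by $o+1$ disjoint routes: the bypasses of the ancestors, and the route through $u,v$. One of these survives, a contradiction.

\emph{The gap.} Add a fallback path of $4t+2$ unit edges. If Alice has $uv$, the optimum is at most $1$. Otherwise, suppose a solution has weight at most $4t+1$. As before, its unit edges may be taken to form a set $J\subseteq E(G_0)-uv$. The deficient separations at the root show that Lemma~\ref{lem:stairs} applies.

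We claim that $|J_i|+|J_{i+1}|\ge4$ for $1\le i\le2t$. Suppose not, and consider the at most three ends of these edges in $V_i$, with multiplicity. If they all coincide, let $\nu$ be the tree parent of that leaf, and make the leaf a zero. Otherwise let $\nu$ be their lowest common ancestor. Each child of $\nu$ then contains at most two ends. Make one a zero, and choose the direction of the child to give the other, if it is a different vertex, whichever sign we wish.

In both cases we obtain a deficient separation at $\nu$ that is nonnegative at the $V_i$-ends of $J_i$ and nonpositive at those of $J_{i+1}$. It is positive on all earlier layers and negative on all later ones. No edge of $J$ covers it, which proves the claim.

So each set adjacent to a singleton in the sequence $J_1,\dots,J_{2t+1}$ has at least three edges. By Lemma~\ref{lem:stairs} there are at most two singletons. If there are two, they have at least two distinct neighbors, since $t\ge2$. In every case $|J|\ge2(2t+1)$, a contradiction. The instance has $O(t^2m\log m)$ vertices and requirements $O(t\log m)$, and the theorem follows from the INDEX bound.
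\end{proof}

\subsection{The Dependence on the Connectivity}

In the \emph{$s$-fold blow-up} of $G_0$, each vertex $x$ becomes a \emph{cloud} $C_x$ of $s$ vertices, and each edge becomes a complete bipartite graph. For $xy\in E(G_0)$, a path from $C_x$ to $C_y$ that uses no edge between these two clouds has length at least $2t+1$.

\begin{proof}[Proof of Theorem~\ref{thm:eclb}]
\emph{ELC-SNDP and $k$-VCSS.} Take $m=\lfloor n/k\rfloor$ and $s=\lfloor k/2\rfloor$. Alice holds a subset of the edges of the blow-up. Bob holds an edge $uv$ with $u\in C_x$ and $v\in C_y$. Let $Z=(C_x\cup C_y)\setminus\{u,v\}$, with one new vertex added if $k$ is odd, so that $|Z|=k-2$. In the blow-up with $Z$ and $uv$ deleted, let $V_i$ be the vertices at distance $i$ from $u$, for $i\le2t$. Let $V_{2t+1}$ contain all others, including $v$.

For $0\le i\le2t+1$, Bob adds a free clique $L_i$ on $2k$ new vertices and joins it completely to $V_i\cup Z$ by free edges. Between consecutive cliques he adds one free edge and one unit edge, with all these edges vertex-disjoint. There are at most $n$ vertices; enlarge $L_0$ to make exactly $n$. For ELC-SNDP, the only reliable vertices are some $a\in L_0$ and $b\in L_{2t+1}$, and $r(ab)=k$.

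The free edges together with $uv$ form a $k$-connected graph. Indeed, delete $k-1$ vertices. Each surviving vertex remains attached to a clique. If a vertex of $Z$ survives, it connects all the cliques. Otherwise only one vertex outside $Z$ was deleted, and this breaks at most one connection in the cycle of sets $L_i\cup V_i$. The free edges together with Bob's unit edges are $k$-connected for the same reason. So the instance is always feasible, and its optimum is at most $1$ if Alice has $uv$.

Suppose she does not. For each $0\le i\le2t$, delete $Z$ and the free edge between $L_i$ and $L_{i+1}$. These are $k-1$ elements, so a solution needs a unit edge between $L_i\cup V_i$ and $L_{i+1}\cup V_{i+1}$. The optimum is therefore at least $2t+1$. The INDEX bound gives $\Omega(s^2\gamma_t(m))$ bits.

\emph{EC-SNDP.} Take $m=\lfloor n/(4\sqrt k)\rfloor$ and $s=\lceil\sqrt{2k}\rceil$. For each $xy\in E(G_0)$, fix $2k$ edges between $C_x$ and $C_y$. Alice streams a uniformly random $k$-subset $X_{xy}$ of them, independently for each $xy$.

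Given $xy$, Bob adds $k$ new vertices, each joined by free edges to a terminal $a$ and to all of $C_x$. He does the same for a terminal $b$ and $C_y$. The only requirement is $r(ab)=k$, and $X_{xy}$ gives a solution of weight $k$. Each of the $k$ paths in a solution uses an edge of $X_{xy}$ or at least $2t+1$ unit edges. So a $(2t+1-\eps)$-approximate solution contains at least $\ell=\lceil\eps k/(2t)\rceil$ edges of $X_{xy}$.

From Alice's message $\Pi$, Bob can therefore name $\ell$ edges that all lie in $X_{xy}$ with probability at least $2/3$. Without the message, this probability would be at most $2^{-\ell}$. Condition throughout on any public randomness. By the data processing inequality, $I(\Pi;X_{xy})$ is at least the Kullback--Leibler divergence of $\mathrm{Bernoulli}(2/3)$ from $\mathrm{Bernoulli}(2^{-\ell})$, which is $\Omega(\ell)$. The sets $X_{xy}$ are independent, so the entropy of $\Pi$ is at least $\sum_{xy}I(\Pi;X_{xy})=\Omega(k\gamma_t(m))$.
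\end{proof}

\end{document}
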